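# A SHORT PROOF OF THE TRANSITION FROM ANNEALED TO QUENCHED SURVIVAL AMONG RANDOM OBSTACLES

Claude

*Autonomous unpublished manuscript*

Ben Arous, Molchanov and Ramírez considered the survival probability of a random walk among Bernoulli obstacles, averaged over starting points in a box of radius $L(t)$. They showed that it has a quenched, an intermediate, an annealed and a Gaussian regime, according to the growth of $L(t)$. We give a short proof of their theorem which uses no large deviation principle and no enlargement of obstacles. It does not assume the known annealed or quenched asymptotics either. The main step finds, among the level sets of a principal eigenfunction, a connected set with small boundary and almost the same eigenvalue. Such sets are few enough for a union bound to give the sharp constants. We also show that one endpoint included in the original statement is false in every dimension.

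**1. Introduction.** A random walk killed by random obstacles survives for a long time by staying in a large clearing. In a fixed environment it must use a clearing that is actually within reach, and this gives the *quenched* asymptotics. In the mean over environments much larger and rarer clearings dominate, and this gives the *annealed* asymptotics. The annealed rate was found by Donsker and Varadhan [12] through their large deviation theory for occupation times. The quenched rate was found through the method of enlargement of obstacles, by Sznitman for Brownian motion and by Antal on the lattice (see [17, 1]).

Ben Arous, Molchanov and Ramírez [5] connected the two regimes by averaging over starting points in a growing box, following the work [4] on sums of random exponentials. Their proof takes the Donsker–Varadhan theorem and Antal's eigenvalue and survival asymptotics as inputs. It then reduces the averages to independent sums by two mesoscopic partitions, which were used again for general potentials in [6]. Fukushima [14] later showed that the quenched upper bound follows from the Lifshitz tail, whose sharp constant he takes from Donsker–Varadhan theory.

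Here we prove the main theorem of [5] together with these inputs. The picture behind the proof is the following. Call a connected set *thick* if its boundary is small compared with its volume. If the principal eigenvalue of the obstacle-free region is small, then by the coarea formula the components of level sets that are not thick account for little of the eigenfunction. Hence some thick component $U$ has almost the same eigenvalue. The set $U$ contains no obstacle at all, an event of probability exactly $(1-p)^{|U|}$ when obstacles have density $p$. Thickness then serves twice: it transfers the Euclidean Faber–Krahn inequality to $U$, and it makes the number of possible sets $U$ negligible.

The closest earlier arguments are those of Ding and Xu [11] and of Ding, Fukushima, Sun and Xu [10]. They study localization by comparing level sets of the eigenfunction with unions of boxes of low obstacle density, and then applying the Faber–Krahn inequality (see also [7]). To our knowledge, selecting a thick component and counting such components directly is new in this problem. The tools are classical. The coarea estimate is Cheeger's [9], the count is the percolation argument for lattice animals in [16], and comparisons of lattice and continuum eigenvalues go back at least to [18]. For the limit theorems we keep the fractional moments of [4, 5]. We replace the mesoscopic partitions by residue classes and by Bolthausen's version [8] of Stein's method.

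Section 2 states the results. Section 3 derives the eigenvalue and moment estimates. Section 4 treats the quenched and intermediate regimes, and Section 5 completes the proof with the annealed and Gaussian regimes. Section 6 is not part of that proof. It disproves the endpoint $\gamma=\gamma_1$ of one assertion in [5].

**2. Notation and results.** Fix $d\ge1$ and $0<p<1$, and write $q=1-p=e^{-\nu}$. Under the measure $\mu$, each site of $\mathbb Z^d$ is independently an obstacle with probability $p$ and *free* otherwise. Let $\mathcal F$ be the set of free sites, $\langle\cdot\rangle$ the expectation under $\mu$, and $p_c$ the critical probability of site percolation.

Let $P_x$ be the law of the simple symmetric random walk of total jump rate 1 started at $x$, and let $T_A$ be its exit time from $A$. We write $\Lambda(x,r)$ for the lattice ball of center $x$ and radius $r$ in the supremum norm, and $\Lambda_r=\Lambda(0,r)$. For a scale $L=L(t)$ put

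$$p(x,t)=P_x(T_{\mathcal F}>t),\qquad N=|\Lambda_L|,\qquad p^L=\frac1N\sum_{x\in\Lambda_L}p(x,t),\qquad \langle p\rangle=\langle p(0,t)\rangle .$$

Let $w_d$ be the volume of the Euclidean unit ball and $\ell_d$ the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ on it. Set $\alpha=d/(d+2)$ and

$$c_1=\ell_d\Big(\frac{\nu w_d}{d}\Big)^{2/d},\qquad c_2=\frac{d+2}{2}(\nu w_d)^{1-\alpha}\Big(\frac{2\ell_d}{d}\Big)^{\alpha},\qquad \gamma_k=(1-\alpha)k^\alpha\quad(k=1,2).$$

By calculus,

$$s=s(t):=c_2t^\alpha=\min_{R>0}\Big(\nu w_dR^d+\frac{t\ell_d}{R^2}\Big).\tag{1}$$

We write $f\ll g$ for $f/g\to0$. Unless stated otherwise, limits are as $t\to\infty$, and $c,C$ are positive constants independent of $t$.

THEOREM 1 (Ben Arous, Molchanov and Ramírez). *Let $L:[0,\infty)\to\mathbb N$.*

(i) Case 1. *If $1\ll L\le t$ and $p<1-p_c$, then $\mu$-a.s.*
$$\log p^L\sim-c_1\,t/(\log t)^{2/d}.$$

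(i′) Case 2. *If $L\ge t$ and $\log L\ll t^\alpha$, then $\mu$-a.s.*
$$\log p^L\sim-c_1\,t/(\log L)^{2/d}.$$

(ii) Case 5. *If $L\ge e^{\gamma s/d}$ with $\gamma>\gamma_1$, then in $\mu$-probability*
$$p^L/\langle p\rangle\to1\qquad\text{and}\qquad\log p^L\sim-c_2t^\alpha.\tag{2}$$
*If $L\le e^{\gamma s/d}$ with $\gamma<\gamma_1$, then $\mu$-a.s.*
$$p^L/\langle p\rangle\to0.\tag{3}$$

(iii) Case 6. *If $L\ge e^{\gamma s/d}$ with $\gamma>\gamma_2$, then in distribution*
$$\frac{p^L-\langle p\rangle}{\sqrt{\operatorname{Var}_\mu p^L}}\to\mathcal N(0,1).\tag{4}$$
*If $L\le e^{\gamma s/d}$ with $\gamma<\gamma_2$, then in $\mu$-probability*
$$\frac{p^L-\langle p\rangle}{\sqrt{\operatorname{Var}_\mu p^L}}\to0.\tag{5}$$

This is Theorem 1 of [5], with its numbering of the cases and without its assumption that $L$ is monotone. The statement printed there also allows two boundary values, and both must be excluded. One is $p=0$, for which $p^L\equiv1$. The other is $\gamma=\gamma_1$ in (3). The later paper [6] uses the strict inequality, and the next result shows that this is necessary.

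THEOREM 2. *For every $d\ge1$ and $0<p<1$, if $L=\lfloor e^{\gamma_1s/d}\rfloor$, then $p^L/\langle p\rangle$ does not tend to $0$, even in probability.*

Apart from textbook facts, we quote two results. The first is the Faber–Krahn inequality ([15], Theorem 3.2.1). If $F$ is a compactly supported Lipschitz function on $\mathbb R^d$ which vanishes outside a set of volume $V$, then

$$\frac1{2d}\int|\nabla F|^2\ge\ell_d\Big(\frac{w_d}{V}\Big)^{2/d}\int F^2.\tag{6}$$

The second is a percolation estimate of Antal and Pisztora [2], needed only for the lower bound in Case 1. We use the site version in [13], Theorem 1.3 and Section 2.1. If $d\ge2$ and $q>p_c$, there is a $C$ such that, outside an event whose probability is summable in $n$, any two sites of $\Lambda_n$ in infinite free clusters are joined by a free path of at most $Cn$ steps. Let $D_n(x)$ be the set of sites joined to $x$ by a free path of at most $n$ steps. The Borel–Cantelli lemma and the ergodic theorem then give, $\mu$-a.s.,

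$$\liminf_{n\to\infty}n^{-d}|D_n(x)|>0\quad\text{for every $x$ in the infinite free cluster.}\tag{7}$$

**3. Eigenvalues and moments.** We first recall how survival probabilities are bounded by eigenvalues. We then prove the main estimate, on thick sets, and apply it to the random environment.

3.1. *Spectral estimates.* For finitely supported $f$ on $\mathbb Z^d$, let $\|f\|$ be its $\ell^2$ norm and

$$\mathcal E(f)=\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2,$$

where the sum is over nearest-neighbor edges. The principal Dirichlet eigenvalue $\lambda(A)$ of a finite set $A$ is the minimum of $\mathcal E(f)/\|f\|^2$ over nonzero $f$ supported in $A$. It has a nonnegative minimizer. We set $\lambda(\varnothing)=\infty$ and $\lambda_r=\lambda(\Lambda_r\cap\mathcal F)$. We have

$$e^{-t\lambda(A)}\le\max_xP_x(T_A>t)\le|A|^{1/2}e^{-t\lambda(A)}.\tag{8}$$

For the first inequality, apply the killed semigroup to a nonnegative principal eigenfunction with maximum 1. For the second, apply it to $\mathbf 1_A$ and use its operator norm.

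The number $J$ of jumps up to time $t$ is Poisson with mean $t$, so $P_x(J>2t)\le2^{-2t}e^t\le e^{-t/3}$. Thus (8) gives

$$p(x,t)\le e^{-t/3}+(4t+1)^{d/2}\exp\{-t\lambda(\Lambda(x,2t)\cap\mathcal F)\}.\tag{9}$$

A set $A$ is free with probability $e^{-\nu|A|}$. So (8) and translation invariance also give, for $r>0$,

$$\langle p(0,t)^r\rangle\ge\exp\{-\nu|A|-rt\lambda(A)\}.\tag{10}$$

Finally, the Euclidean lattice ball $B_R=\{x\in\mathbb Z^d:|x|\le R\}$ satisfies, as $R\to\infty$,

$$|B_R|\sim w_dR^d,\qquad\lambda(B_R)\le(1+o(1))\,\ell_d/R^2.\tag{11}$$

Both follow from Riemann sums. For the second, use the test function $\varphi(x/R)$, with $\varphi$ smooth and compactly supported in the open unit ball, and optimize over $\varphi$.

3.2. *Thick sets.* Let $\partial U$ be the set of edges with exactly one endpoint in $U$. A finite, nonempty, connected set $U$ is *$\eta$-thick* if $|\partial U|\le\eta|U|$.

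PROPOSITION 1. *For every $\varepsilon\in(0,1)$ there are $\eta,\lambda_*>0$ with the following properties.*

(i) *For every $n$, the sum of $e^{-\varepsilon\nu|U|}$ over all $\eta$-thick $U\subset\Lambda_n$ is at most $|\Lambda_n|$.*

(ii) *Every finite $A$ with $\lambda(A)\le\lambda_*$ contains an $\eta$-thick set $U$ such that*
$$\lambda(A)\ge(1-\varepsilon)\,\ell_d\,(w_d/|U|)^{2/d}.$$

We need two deterministic lemmas. The first is the main step.

LEMMA 1. *Let $A$ be finite and suppose that $\kappa:=(3d\sqrt{\lambda(A)}/\eta)^{1/2}<1$. Then $A$ contains an $\eta$-thick set $U$ with $\lambda(U)\le\lambda(A)/(1-\kappa)^2$.*

PROOF. Let $f\ge0$ be a principal eigenfunction of $A$ with $\|f\|=1$. Call the connected components of the sets $\{f>u\}$, $u\ge0$, *islands*. Two islands that meet or are adjacent are nested. Hence the thick islands that are maximal under inclusion, say $U_1,\dots,U_k$, are disjoint and pairwise nonadjacent. Let $u_j$ be the largest value of $f$ at an outer neighbor of $U_j$, so that $f>u_j$ on $U_j$. Put

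$$g_j=(f-u_j)\mathbf 1_{U_j},\qquad h=f-\sum_jg_j .$$

Then $0\le h\le f$. At both ends of any edge touching $U_j$, the function $g_j$ agrees with $(f-u_j)_+$. No edge touches two of the $U_j$, so

$$\sum_j\mathcal E(g_j)\le\mathcal E(f)=\lambda(A).\tag{12}$$

If $h(x)>u\ge0$, then the component $V$ of $x$ in $\{f>u\}$ is not thick. Indeed, otherwise $V\subset U_j$ for some $j$, and so $u_j=h(x)>u$. But then $V$ contains $U_j$ and one of its outer neighbors, a contradiction.

Summing $\eta|V|<|\partial V|$ over these components gives $\eta|\{h>u\}|\le|\partial\{f>u\}|$. Integrate against $2u\,du$ and use the Cauchy–Schwarz inequality:

$$\eta\|h\|^2\le\sum_{\{x,y\}}|f(x)^2-f(y)^2|\le(2d\lambda(A))^{1/2}(4d)^{1/2}\le3d\sqrt{\lambda(A)}.$$

Thus $\|h\|\le\kappa$, and $\sum_j\|g_j\|^2=\|f-h\|^2\ge(1-\kappa)^2$. By (12), some $g_j$ has Rayleigh quotient at most $\lambda(A)/(1-\kappa)^2$. □

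LEMMA 2. *If $U$ is $\eta$-thick and $d\sqrt{2\lambda(U)}<1$, then*
$$\lambda(U)\ge\big(1-d\sqrt{2\lambda(U)}\big)^2\,\ell_d\Big(\frac{w_d}{(1+2^d\eta)|U|}\Big)^{2/d}.$$

PROOF. Let $g$ be a principal eigenfunction of $U$ with $\|g\|=1$, and let $\nabla_ig=g(\cdot+e_i)-g$. On $\mathbb R^d$ define

$$G(\xi)=g(\lfloor\xi\rfloor),\qquad F(\xi)=\int_{[0,1]^d}G(\xi+\theta)\,d\theta .$$

The function $F$ is the multilinear interpolation of $g$. Its derivative $\partial_iF$ is an average of translates of $G(\cdot+e_i)-G$, which has $L^2$ norm $\|\nabla_ig\|$. Hence $\frac1{2d}\int|\nabla F|^2\le\lambda(U)$.

For $0\le u\le1$ we have $\|G(\cdot+ue_i)-G\|_{L^2}^2=u\|\nabla_ig\|^2$. Shifting one coordinate at a time gives

$$\|F-G\|_{L^2}\le\sum_i\|\nabla_ig\|\le d\sqrt{2\lambda(U)},\qquad\text{while }\|G\|_{L^2}=1 .$$

Finally, $F$ vanishes outside the unit lattice cubes with a vertex in $U$. At most $|U|$ of these cubes have all their vertices in $U$. Each of the others contains an edge of $\partial U$, and an edge lies in $2^{d-1}$ cubes. So (6) applies with $V=(1+2^d\eta)|U|$. □

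PROOF OF PROPOSITION 1. Let $a=e^{-\varepsilon\nu/2}$. Choose $\eta$ so small that $(1-a)^\eta\ge a$ and $(1+2^d\eta)^{-2/d}>1-\varepsilon$.

In an auxiliary site percolation of density $a$, the open cluster of $x$ equals a given $\eta$-thick set $U\ni x$ with probability at least $a^{|U|}(1-a)^{\eta|U|}\ge e^{-\varepsilon\nu|U|}$. For fixed $x$ these events are disjoint. Summing over $x\in\Lambda_n$ proves (i).

With $\eta$ fixed, both $\kappa$ and $\lambda(U)$ in Lemma 1 tend to $0$ with $\lambda(A)$. So Lemmas 1 and 2 give (ii) for small $\lambda_*$. □

3.3. *Asymptotics of tails and moments.* The Lifshitz tail bound and the Donsker–Varadhan asymptotics now follow from union bounds.

LEMMA 3. (i) *As $R\to\infty$, uniformly in $n$,*
$$\mu(\lambda_n\le\ell_d/R^2)\le|\Lambda_n|\exp\{-(1-o(1))\nu w_dR^d\}.$$

(ii) *For every $r>0$, $\ \log\langle p(0,t)^r\rangle\sim-r^\alpha s$.*

PROOF. Fix $\varepsilon$ and apply Proposition 1. For large $R$, the event in (i) requires a free thick set $U\subset\Lambda_n$ with $|U|\ge(1-\varepsilon)^{d/2}w_dR^d$. The sum of $e^{-\nu|U|}$ over thick sets of this size is at most $|\Lambda_n|\exp\{-(1-\varepsilon)^{1+d/2}\nu w_dR^d\}$. This proves (i).

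By (1), $\nu|U|+rt\ell_d(w_d/|U|)^{2/d}\ge s(rt)=r^\alpha s$ for every $U$. Summing over thick $U\subset\Lambda_{2t}$, we get

$$\begin{aligned}\langle e^{-rt\lambda_{2t}}\rangle&\le e^{-rt\lambda_*}+\sum_U\exp\{-\nu|U|-(1-\varepsilon)rt\ell_d(w_d/|U|)^{2/d}\}\\&\le e^{-rt\lambda_*}+|\Lambda_{2t}|\,e^{-(1-\varepsilon)r^\alpha s}.\end{aligned}$$

With (9) this gives the upper bound in (ii). For the lower bound use (10) and (11), taking $A=B_R$ with $R$ the minimizer in (1) at time $rt$. □

**4. The quenched and intermediate asymptotics.** We prove Cases 1 and 2. Define $\rho_n$ by $\nu w_d\rho_n^d=d\log n$, so that $\ell_d/\rho_n^2=c_1/(\log n)^{2/d}$.

4.1. *The upper bounds.* We argue as in [14]. For $a>1$, Lemma 3(i) gives

$$\mu\big(\lambda_n\le\ell_d/(a\rho_n)^2\big)\le n^{d-da^d+o(1)},$$

which is summable along $n=2^k$. Since $\lambda_n$ is nonincreasing, a.s. $\liminf_n(\log n)^{2/d}\lambda_n\ge c_1$.

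Put $M=\max(L,t)$. By (9),

$$p^L\le e^{-t/3}+(4t+1)^{d/2}e^{-t\lambda_{3M}}.$$

In both cases $\log t\le\log M\ll t/(\log M)^{2/d}\ll t$. Hence $\log p^L\le-(c_1-o(1))\,t/(\log M)^{2/d}$ a.s., which is the required upper bound.

4.2. *The intermediate lower bound.* Fix $a\in(0,1)$ and let $R=a\rho_n$. The box $\Lambda_n$ contains $n^{d-o(1)}$ disjoint translates of $B_R$, each free with probability $n^{-da^d+o(1)}$. The probability that none is free is at most $\exp\{-n^{d-da^d+o(1)}\}$, which is summable. So a.s. $\lambda_n\le\lambda(B_{a\rho_n})$ for all large $n$.

By (8), $p^L\ge N^{-1}e^{-t\lambda_L}$, and in Case 2 we have $\log N\ll t/(\log L)^{2/d}$. Using (11) and letting $a\uparrow1$ proves (i′).

4.3. *The quenched lower bound.* The hypothesis $p<1-p_c$ forces $d\ge2$. As in [17], the walk will travel to a free ball and stay there. We find a ball that it can reach by exploring the cluster.

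Fix a site $x$ and $a\in(0,1)$. Given $n$, let $R=a\rho_n$ and tile $\mathbb Z^d$ by translates of $\Lambda_R$. We inspect tiles one at a time. Call a site $z$ of an uninspected tile *accessible* if there is a path of at most $n$ steps from $x$ to $z$ whose sites other than $z$ are inspected and free. Initially only $x$ is accessible. As long as there is an accessible site, take the first one, $z$, in a fixed order and inspect its whole tile. When this stops, the inspected tiles cover $D_n(x)$, because the first uninspected site on a free path of at most $n$ steps from $x$ would be accessible.

Call an inspection a *success* if the translate of $B_R$ centered in the tile is free, and so is a fixed shortest path from $z$ to the center. Given the past, this has probability at least

$$q^{|B_R|+dR+1}=n^{-da^d+o(1)},$$

where we used $d\ge2$. So the probability that $\lceil n^{da}\rceil$ inspections take place before any success is at most $\exp\{-n^{da-da^d+o(1)}\}$. This is summable, and we apply the Borel–Cantelli lemma for every $x$.

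Now let $x$ belong to the infinite free cluster. By (7), there are at least $n^{d-o(1)}$ inspections. Thus a.s., for all large $n$, there is a free translate of $B_R$ all of whose sites are joined to $x$ by free paths of at most $n+2dR\le2n$ steps.

The walk follows a given path, making one jump in each unit of time, with probability $(2de)^{-1}$ per step. Send it to the site of the ball that attains the maximum in (8). This gives

$$p(x,t)\ge(2de)^{-2n}e^{-t\lambda(B_R)}.$$

Take $n=\lfloor t/(\log t)^2\rfloor$, so that $\log n\sim\log t$ and $n\ll t/(\log t)^{2/d}$. Since $1\ll L\le t$, eventually $p^L\ge(2t+1)^{-d}p(x,t)$. Using (11) and letting $a\uparrow1$ proves (i).

**5. The annealed and Gaussian asymptotics.** We truncate once to obtain a field with finite range of dependence. All of (2)–(5) then follow from one moment computation. We may assume $\gamma>0$.

5.1. *Truncated survival probabilities.* Write $p(x,t)=X_x+X'_x$, where

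$$X_x=P_x(T_{\mathcal F}>t,\ J\le2t).$$

Put $X=X_0$, $S=\sum_{x\in\Lambda_L}X_x$ and $\sigma^2=\operatorname{Var}_\mu S$. The variable $X_x$ depends only on the environment in $\Lambda(x,2t)$. Since $0\le X'_x\le e^{-t/3}$, we have $\langle X\rangle\sim\langle p\rangle$, and Lemma 3(ii) holds for $X$ too.

For finite $A$ and $B$, the indicators of $\{A\subset\mathcal F\}$ and $\{B\subset\mathcal F\}$ have covariance $q^{|A\cup B|}-q^{|A|+|B|}$. This lies between $0$ and $|A\cap B|$, and $\sum_y|A\cap(y+B)|=|A||B|$. Take for $A$ and $B$ the ranges of two independent walks and average over the walks. This shows that all covariances within either field are nonnegative, and that

$$\sum_y\operatorname{Cov}_\mu(X'_x,X'_y)\le\big(E_0[J+1;\,J>2t]\big)^2\le(t+2)^2e^{-t/3}.$$

Also $\langle X\rangle^2\ll\langle X^2\rangle$, because $2^\alpha<2$. So for large $t$, uniformly in $L$,

$$\sigma^2\ge N\operatorname{Var}_\mu X\ge\tfrac12N\langle X^2\rangle,\qquad\operatorname{Var}_\mu\sum_{x\in\Lambda_L}X'_x\ll\sigma^2.\tag{13}$$

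It therefore suffices to prove the first limit in (2) for $S/\langle S\rangle$, and (4) and (5) for $W=(S-\langle S\rangle)/\sigma$.

5.2. *Moment inequalities.* The next lemma is a finite-range form of the von Bahr–Esseen inequality [3].

LEMMA 4. *Let $1\le r\le2$ and $m\in\mathbb N$. Suppose that $Y_x$ depends only on the environment in $\Lambda(x,m)$ and that $\langle|Y_x|^r\rangle\le b$, for all $x\in\Lambda_L$. Then*
$$\Big\langle\Big|\sum_{x\in\Lambda_L}(Y_x-\langle Y_x\rangle)\Big|^r\Big\rangle\le4(2m+1)^dNb .$$

PROOF. Within one residue class modulo $2m+1$ the $Y_x$ are independent. Let $\delta_x$ be the difference between $Y_x$ and an independent copy, and let $\epsilon_x$ be independent random signs. With sums over the class, Jensen's inequality and symmetry give

$$\mathbf E\Big|\sum(Y_x-\langle Y_x\rangle)\Big|^r\le\mathbf E\Big|\sum\epsilon_x\delta_x\Big|^r\le\mathbf E\Big(\sum\delta_x^2\Big)^{r/2}\le\sum\mathbf E|\delta_x|^r .$$

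Each term on the right is at most $4b$. By convexity, adding the classes costs a factor $(2m+1)^{d(r-1)}\le(2m+1)^d$. □

For $k=1,2$ let $h_k(r)=\gamma(1-r/k)+rk^{\alpha-1}-r^\alpha$. Then

$$h_k(k)=0,\qquad h_k'(k)=(\gamma_k-\gamma)/k .$$

This is the source of the two thresholds. If $L\ge e^{\gamma s/d}$ with $\gamma>\gamma_k$, choose $r\in(k,k+1)$ with $h_k(r)<0$. If $L\le e^{\gamma s/d}$ with $\gamma<\gamma_k$, choose $r\in(k-1,k)$ with $h_k(r)<0$. In either situation Lemma 3(ii) gives, for large $t$,

$$N^{1-r/k}\frac{\langle X^r\rangle}{\langle X^k\rangle^{r/k}}\le e^{(h_k(r)+o(1))s}\le e^{-cs}.\tag{14}$$

Below, $r$ is always chosen in this way.

5.3. *The annealed and the non-Gaussian asymptotics.* For (2) take $k=1$, and for (5) take $k=2$. In both cases $1<r<2$, so Lemma 4 and (14) give

$$\Big\langle\Big|\frac{S-\langle S\rangle}{(N\langle X^k\rangle)^{1/k}}\Big|^r\Big\rangle\le4(4t+1)^de^{-cs}\to0 .$$

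For $k=1$ this proves the first limit in (2), and the second follows from Lemma 3(ii). For $k=2$ it proves (5), by (13).

5.4. *The nonannealed asymptotics.* For (3) take $k=1$, so that $0<r<1$. List the sites of $\mathbb Z^d$ as $x_1,x_2,\dots$ in order of nondecreasing supremum norm. If $x_j\in\Lambda_L$, then $j\le N$. For $t\in[n,n+1]$ we have $N\le N_n:=3^de^{\gamma s(n+1)}$. Since $p(x,t)$ is nonincreasing in $t$,

$$\sup_{n\le t\le n+1}\frac{p^L}{\langle p\rangle}\le M_n:=\frac1{\langle p(0,n+1)\rangle}\sum_{j\le N_n}\frac{p(x_j,n)}{j}.$$

By the subadditivity of $u\mapsto u^r$ and Lemma 3(ii),

$$\langle M_n^r\rangle\le\frac{N_n^{1-r}}{1-r}\,\frac{\langle p(0,n)^r\rangle}{\langle p(0,n+1)\rangle^r}=e^{(h_1(r)+o(1))s(n)}.$$

This is summable, so $M_n\to0$ a.s. This proves (3).

5.5. *The Gaussian asymptotics.* For (4) take $k=2$, so that $2<r<3$. We use the identity of [8]. Let $m=\lfloor2t\rfloor$ and $K=(6m+1)^d$, and for $x\in\Lambda_L$ put

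$$Y_x=\frac{X_x-\langle X\rangle}{\sigma},\qquad V_x=\sum_{y\in\Lambda_L\cap\Lambda(x,2m)}Y_y,\qquad Q=\sum_{x\in\Lambda_L}Y_xV_x .$$

Then $W=\sum_xY_x$, and $W-V_x$ is independent of $Y_x$. In particular $\langle Q\rangle=\langle W^2\rangle=1$.

Let $b=\langle|Y_0|^r\rangle$. By (13) and (14), $Nb\le Ce^{-cs}$. Minkowski's inequality gives $\langle|V_x|^r\rangle\le K^rb$, and Hölder's inequality then gives

$$\langle|Y_xV_x|^{r/2}\rangle\le K^2b,\qquad\langle|Y_x||V_x|^{r-1}\rangle\le K^2b .$$

Apply Lemma 4 to $Y_xV_x$, with exponent $r/2$ and radius $3m$. We obtain $\langle|Q-1|^{r/2}\rangle\le4K^3Nb\to0$.

Let $\phi(\theta)=\langle e^{i\theta W}\rangle$. We have $\langle Y_xe^{i\theta(W-V_x)}\rangle=0$, and $|1-e^{-iv}-iv|\le2|v|^{r-1}$ for real $v$. Therefore, uniformly for bounded $\theta$,

$$\begin{aligned}\phi'(\theta)&=i\sum_x\big\langle Y_xe^{i\theta W}(1-e^{-i\theta V_x})\big\rangle\\&=-\theta\langle Qe^{i\theta W}\rangle+O(K^2Nb)=-\theta\phi(\theta)+o(1).\end{aligned}$$

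Thus $(e^{\theta^2/2}\phi(\theta))'\to0$ locally uniformly, and $\phi(\theta)\to e^{-\theta^2/2}$. This proves (4) and completes the proof of Theorem 1. □

**6. The critical point.** We prove Theorem 2, by a direct computation when $d=1$ and by contradiction when $d\ge2$. Throughout, $L=\lfloor e^{\gamma_1s/d}\rfloor$ and $R$ is the minimizer in (1). Thus $\nu w_dR^d=\gamma_1s$, and $t$ is a constant multiple of $R^{d+2}$.

6.1. *Dimension one.* A *gap of length $k\ge2$* is a pair of consecutive obstacles at distance $k$. Its interior has principal eigenvalue $1-\cos(\pi/k)$, with normalized eigenfunction $\sqrt{2/k}\,\sin(\pi x/k)$. So the sum $m_k$ of $p(x,t)$ over the interior lies between $k/2$ and $k$ times $e^{-t(1-\cos(\pi/k))}$. Moreover,

$$\langle p\rangle=\sum_{k\ge2}a_k,\qquad a_k=p^2q^{k-1}m_k .$$

Put $K=2R$. Then $\pi^2t=\nu K^3$, $s=3\nu K/2$ and $L=\lfloor e^{\nu K}\rfloor$. For $k\ge K/2$,

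$$\nu k+t\Big(1-\cos\frac\pi k\Big)=s+\frac{\nu(k-K)^2(2k+K)}{2k^2}+O(1/K).$$

For $k<K/2$ the left side is at least $t(1-\cos(2\pi/K))=4s/3-o(1)$. It follows that $\langle p\rangle\le CK^{3/2}e^{-s}$, while $a_k\ge cKe^{-s}$ for $k\in I=[K-2\sqrt K,K-\sqrt K]$. Hence $\sum_{k\in I}a_k\ge c\langle p\rangle$.

For $k\in I$, the number of gaps of length $k$ inside $\Lambda_L$ has mean $(N-k)p^2q^{k-1}\ge ce^{\nu\sqrt K}$. Its variance is at most three times its mean, since the occurrences of two distinct such gaps are independent or incompatible unless they share an endpoint. By Chebyshev's inequality, with probability tending to 1 all these numbers exceed half their means. On that event $p^L\ge\frac13\sum_{k\in I}a_k\ge c\langle p\rangle$ for large $t$. This proves Theorem 2 for $d=1$.

6.2. *Higher dimensions.* Let $\Psi(t)=\log\langle p(0,t)\rangle+s(t)$. By Lemma 3(ii), $\Psi=o(s)$. We first show that this correction is positive and not too small.

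LEMMA 5. *If $d\ge2$, there is a $\beta>0$ such that $\Psi(t)\ge\beta\sqrt s$ for all large $t$.*

PROOF. Let $\varphi\ge0$ be the $L^2$-normalized principal eigenfunction of the ball of radius $R$ in $\mathbb R^d$, extended by zero. It is radial. By scaling, $\varphi\le CR^{-d/2}$ and $|\nabla\varphi|\le CR^{-d/2-1}$. By scaling and Hopf's lemma, its radial derivative is at most $-cR^{-d/2-1}$ on $\{R-1<|\xi|<R\}$ for large $R$. The difference

$$\int_0^1(\partial_i\varphi(\xi+ue_i))^2\,du-(\varphi(\xi+e_i)-\varphi(\xi))^2$$

is the variance of $\partial_i\varphi$ along the segment $[\xi,\xi+e_i]$, so it is nonnegative. Suppose that $i=1$ and that the segment leaves the ball in its middle third, at a point with first coordinate at least $R/2$. Then $\partial_1\varphi\le-cR^{-d/2-1}$ on the first third and $\partial_1\varphi=0$ on the last, so the variance is at least $cR^{-d-2}$. Such points $\xi$ fill a volume of at least $cR^{d-1}$.

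Let $f_\theta(x)=\varphi(x+\theta)$ for $x\in\mathbb Z^d$, and let $\mathbf E$ denote the average over $\theta\in[0,1]^d$. Integrating the difference above over $\xi$ and summing over $i$, we get

$$\mathbf E\,\mathcal E(f_\theta)\le\ell_dR^{-2}-cR^{-3}.$$

Let $U_\theta$ be the support of $f_\theta$. Then $|U_\theta|=w_dR^d+O(R^{d-1})$ and $\|f_\theta\|^2=1+O(1/R)$, and both errors have mean zero. Hence $\mathbf E[\|f_\theta\|^2|U_\theta|]=w_dR^d+O(R^{d-2})$. By (10),

$$-\log\langle p\rangle\le\nu|U_\theta|+t\,\mathcal E(f_\theta)/\|f_\theta\|^2 .$$

Multiply by $\|f_\theta\|^2$ and average. This gives $\Psi(t)\ge ctR^{-3}-CR^{d-2}$, which is of order $R^{d-1}$. The lemma follows because $d-1\ge d/2$. □

PROOF OF THEOREM 2 FOR $d\ge2$. Suppose that $p^L/\langle p\rangle\to0$ in probability. Put

$$\Gamma=\Lambda_{t^2},\qquad A=\Gamma\cap\mathcal F,\qquad Y=\frac1{|\Gamma|}\sum_{x\in\Gamma}P_x(T_A>t).$$

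Each summand is at most $p(x,t)$, and it is at least $X_x$ when $x\in\Lambda_{t^2-2t}$. So $\langle Y\rangle\sim\langle p\rangle$.

The box $\Lambda_L$ contains $n\sim N/|\Gamma|$ disjoint translates of $\Gamma$, and $\log n=\gamma_1s+O(\log t)$. They carry independent copies $Y_1,\dots,Y_n$ of $Y$ with $|\Gamma|\sum_iY_i\le Np^L$. Therefore

$$\frac1{n\langle Y\rangle}\sum_{i=1}^nY_i\,\mathbf 1\{Y_i\le n\langle Y\rangle\}\to0$$

in probability. This variable has mean and variance at most 1, so it is uniformly integrable and its mean tends to $0$. In other words, $\langle Y\,\mathbf 1\{Y>n\langle Y\rangle\}\rangle\sim\langle Y\rangle$.

By the spectral theorem, $Y$ is the integral of $e^{-t\lambda}$ against a positive measure of mass $|A|/|\Gamma|\le1$. Jensen's inequality now gives, uniformly in $\delta\in[0,1]$,

$$\langle p(0,(1+\delta)t)\rangle\ge\langle Y^{1+\delta}\rangle\ge(1-o(1))\,n^\delta\langle p(0,t)\rangle^{1+\delta}.$$

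Take logarithms, and use $\gamma_1=1-\alpha$ and $(1+\delta)^\alpha\ge1+\alpha\delta-\delta^2$. We obtain

$$\Psi((1+\delta)t)\ge(1+\delta)\Psi(t)-\delta^2s-C\delta\log t-o(1).$$

Choose $\delta=\delta(t)=\varepsilon/\sqrt s$ with $\varepsilon=(1-\alpha)\beta/2$. For large $t$ the subtracted terms total at most $2\varepsilon^2$, which is at most $(1-\alpha)\delta\Psi(t)$ by Lemma 5. Hence

$$\Psi((1+\delta)t)\ge(1+\alpha\delta)\Psi(t)\ge(1+\delta)^\alpha\Psi(t).$$

Start from a large $t_0$ and let $t_{j+1}=(1+\delta(t_j))t_j$. Then $t_j\to\infty$, and $\Psi(t_j)/s(t_j)$ is positive and nondecreasing. This contradicts $\Psi=o(s)$. □
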